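\documentclass[aps,pra,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Many-anyon optics with time-of-flight interference of multi-well-trapped interacting atoms: Hofstadter energies, clock chains, and $q$-particle fringes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The time-of-flight momentum correlation maps of every order are derived for $N$ repulsively interacting anyons in an open chain of any number $L$ of wells, in thermal equilibrium and in the limit of large $N$. For a statistical angle $\theta=2\pi p/q$, the maps of order below $q$ are those of independent condensates, and NOON-type fringes appear at order $q$. At any fixed positive temperature, the phase differences between neighboring wells become independent and uniformly distributed over $q$ values. At temperatures proportional to $N$, their probability density is proportional to the partition function of a chiral $\mathbb{Z}_q$ clock chain. The leading tunneling energy of the ground state is obtained for every $\theta$, with an error per well that is uniform in $L$. For three wells it traces the edge of the Hofstadter butterfly. The results are proved for the full anyonic Hubbard Hamiltonian, with no mean-field ansatz or occupation cutoff.
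\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms make it possible both to engineer unusual exchange statistics and to examine the outcome with the coincidence methods of quantum optics. In one dimension, bosons whose tunneling phase depends on the site occupation are equivalent to anyons with an adjustable statistical angle $\theta$ \cite{keil11,gres15,ecka16}. This anyonic Hubbard model has been realized with two atoms \cite{kwan24,bakk26}, and a many-atom realization at small $\theta$ has been proposed \cite{cabe26}.

The time-of-flight (TOF) interferometry of such particles was analyzed by Yannouleas and Landman \cite{yann19}. They obtained the second-order momentum correlation maps of two anyons in two wells and traced the dependence on $\theta$ to a NOON-state component of the wave function. Brollo {\it et al.\/} \cite{brol22} and Bonkhoff {\it et al.\/} \cite{bonk23} treated two wells with $N$ particles. The latter authors mapped the anyonic dimer unitarily onto the bosonic one and found that the coherence of order $r$ revives when $r\theta$ is a multiple of $2\pi$. Their formula is exact without interactions, which they included numerically and perturbatively. They left the passage to several sites as an open problem.

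The obstacle is that, from three wells on, closed paths in Fock space enclose a flux that cannot be gauged away \cite{kwan24}. A recent study finds that even two anyons in an open chain are nonintegrable at generic $\theta$ \cite{bonk26}. Work on longer chains has accordingly concentrated on few-body states \cite{bonk26,tesf26}, strong coupling \cite{basa26}, and numerical or mean-field calculations \cite{keil11,pels15,zhan17}. The last of these predict a density-dependent displacement of the momentum peak and, near $\theta=\pi$, a partially paired phase \cite{gres15,zhan17}.

Here we show that the problem can be solved asymptotically when the wells hold many atoms. For any number of wells, any repulsion, and any statistical angle, we determine the large-$N$ thermal correlation maps of all orders in the temperature ranges specified below, together with the ground-state energy. A central finding is a selection rule. For $\theta=2\pi p/q$, a fringe can survive only if the number of atoms that it transfers across {\it every\/} bond is a multiple of $q$. The revivals of Ref.~\cite{bonk23} are the one-bond instance of this rule, and the two-particle NOON fringe of Ref.~\cite{yann19} becomes a $q$-particle fringe between every pair of wells.

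The derivation draws on magnetic translations \cite{zak64}, Bogoliubov's inequality \cite{merm66}, and the double-commutator construction of low-lying states \cite{koma94}. For three wells, the problem resembles that of one weakly trapped particle on a Hofstadter lattice \cite{hofs76}, whose low-energy structure was described by Ozawa, Price, and Carusotto \cite{ozaw15}.

Section~\ref{s2} sets up the model and its matrix representation, Sec.~\ref{s3} states and discusses the results, and Sec.~\ref{s4} summarizes them. The proofs are in the Appendices, which treat the energy (\ref{aA}), the locking of the phases (\ref{aB}), the low-lying levels (\ref{aC}), and the correlation maps (\ref{aD}).

\section{Theory preliminaries}
\label{s2}

\subsection{Anyonic exchange and density-dependent Hubbard Hamiltonian}

We consider $N$ spinless bosonic-based anyons in $L\ge2$ wells joined by $M=L-1$ bonds. The fractional Jordan-Wigner transformation \cite{keil11} $a_j=b_j\exp(-i\theta\sum_{l<j}n_l)$ turns bosonic operators $b_j$ into operators with $a_ja_l=e^{i\theta\sgn(j-l)}a_la_j$. The anyonic Hubbard Hamiltonian becomes
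\begin{align}
H=-J\sum_{j=1}^{M}\big(b_j^\dagger b_{j+1}e^{-i\theta n_j}+{\rm h.c.}\big)+\frac U2 D,
\label{ham}
\end{align}
where $D=\sum_j\delta_j^2$, $\delta_j=n_j-\nu$, and $\nu=N/L$ need not be an integer. We have subtracted the constant $UN(\nu-1)/2$ from the usual interaction $(U/2)\sum_jn_j(n_j-1)$. We write $K=J\nu$ and denote the ground-state energy by $E_0$.

Unless stated otherwise, $J>0$, $U>0$, $L$, and $\theta$ are fixed while $N\to\infty$. The temperature $T=1/\beta$ may depend on $N$. The letters $C$ and $c$ denote positive constants that are independent of $N$, of $T$, and of the state. For an operator $Y$, $|Y|^2$ means $Y^\dagger Y$.

\subsection{Magnetic translations in Fock space}

We embed the Fock space in the space spanned by all kets $\ket{n}$ with $n\in\mathbb{Z}^L$ and $\sum_jn_j=N$. Let $P$ project onto the physical kets, for which all $n_j\ge0$. On the larger space, let $S_j$ be the unitary shift that raises $n_j$ and lowers $n_{j+1}$ by one, and define
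\begin{align}
u_j=S_je^{-i\theta n_j},\qquad v_j=S_je^{i\theta n_{j+1}}.
\end{align}
Acting on a ket, one verifies that
\begin{align}
\begin{split}
&u_{j+1}u_j=e^{i\theta}u_ju_{j+1},\qquad v_{j+1}v_j=e^{-i\theta}v_jv_{j+1},\\
&u_jv_l=v_lu_j\quad\mbox{for all }j,l,
\end{split}
\label{alg}
\end{align}
and that operators on nonadjacent bonds commute. The Hamiltonian reads
\begin{align}
H=-Kt+\frac U2D,\qquad t=\sum_j(u_jw_j+{\rm h.c.}),
\end{align}
where $w_j=\sqrt{(n_j+1)n_{j+1}}/\nu$ on physical kets and $w_j=0$ otherwise. We shall compare $t$ with
\begin{align}
h=\sum_{j=1}^M(u_j+u_j^\dagger),\qquad \lambda_L(\theta)=\max{\rm spec}\,h.
\end{align}
The number $\lambda=\lambda_L(\theta)$ does not depend on $N$, because $n_L$ enters none of the phases in $h$. The $v_j$ commute with $h$ and are its magnetic translations.

For $m\in\mathbb{Z}^M$, the operator $S^m=\prod_jS_j^{m_j}$ carries $m_j$ atoms leftward across bond $j$. With the convention $m_L=0$,
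\begin{align}
v_jS^m=\zeta_jS^mv_j,\qquad \zeta_j=e^{i\theta(m_{j+1}-m_j)}.
\label{zeta}
\end{align}
We call $m$ {\it allowed\/} if all $\zeta_j=1$. This is equivalent to $\theta m_j\in2\pi\mathbb{Z}$ for all $j$.

\subsection{Matrix representation for rational angles}
\label{smat}

Put $n_j^0=\lfloor j\nu\rfloor-\lfloor(j-1)\nu\rfloor$, and label the kets by $y\in\mathbb{Z}^M$ through $n_j=n_j^0+y_j-y_{j-1}$, with $y_0=y_L=0$. After each ket is multiplied by $\prod_j\exp\{-i\theta[n_j^0y_j+y_j(y_j-1)/2]\}$, one has
\begin{align}
u_j\ket{y}=e^{i\theta y_{j-1}}\ket{y+e_j},
\label{land}
\end{align}
where $e_j$ is a unit vector. For $L=3$, $h$ is thus the Harper-Hofstadter operator with flux $\theta$ per plaquette.

Now let $\theta=2\pi p/q$, always with $p$ and $q$ coprime. The definitions give
\begin{align}
u_j^q=v_j^q=\sigma S_j^q,\qquad \sigma=(-1)^{q-1}.
\label{cent}
\end{align}
These powers commute with all $u_l$ and $v_l$. Equation (\ref{land}) is $q$-periodic, so Bloch's theorem decomposes $u_j$ into matrices $e^{i\alpha_j}X_j$ with $|\alpha_j|\le\pi/q$. Here $X_j$ acts as in Eq.~(\ref{land}), with $y$ taken modulo $q$. In the same decomposition $u_j^q$ becomes $e^{iq\alpha_j}$, and $h$ becomes
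\begin{align}
h(\alpha)=\sum_{j=1}^M\big(e^{i\alpha_j}X_j+{\rm h.c.}\big).
\end{align}
Conjugation by $e^{2\pi iy_j/q}$ shows that the spectrum of $h(\alpha)$ has period $2\pi/q$ in each $\alpha_j$.

The even $X_j$ commute and preserve the subspace in which $y_l=0$ for all odd $l$. Let $\ket{\varrho}$ run over their joint eigenvectors in that subspace. The vectors $\prod_{j\,{\rm odd}}X_j^{s_j}\ket{\varrho}$, with $s_j\in\mathbb{Z}_q$, form an orthonormal basis of the whole space. In this basis an odd $X_j$ raises $s_j$ by one with no phase, and an even $X_j$ is diagonal. After a shift of the labels $s_j$, each block of fixed $\varrho$ reads
\begin{align}
\begin{split}
&\sum_{j\ {\rm odd}}\big(e^{i\alpha_j}X_j+{\rm h.c.}\big)\\
&\quad+2\sum_{j\ {\rm even}}\cos[\theta(s_{j-1}-s_{j+1})+\alpha_j],
\end{split}
\label{clock}
\end{align}
with $s_L=0$ when $L$ is odd. Up to an overall sign, this is the chiral $\mathbb{Z}_q$ clock chain \cite{fend12} on $\lfloor L/2\rfloor$ sites, with field and coupling of equal strength.

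\subsection{Momentum correlations}

As in Ref.~\cite{yann19}, the orbital of the well at $x_j$ is $g(k)e^{ikx_j}$ in momentum space, where $x_1<\dots<x_L$. The bounded envelope $g$ may be a Gaussian. With $\Psi(k)=g(k)\sum_je^{ikx_j}b_j$, an $r$-fold coincidence measurement after ballistic expansion yields
\begin{align}
{\cal G}^{(r)}(k_1,\dots,k_r)=\frac{(N-r)!}{N!}\Big\langle\,\Big|\prod_{i=1}^r\Psi(k_i)\Big|^2\Big\rangle.
\end{align}
The commuting unitaries $S_j=e^{i\phi_j}$ define the phase differences across the bonds. A state gives these a joint distribution $\mu_N$, whose Fourier coefficients are $\langle S^m\rangle$. Classical sources with the phases $\chi_j=\sum_{l<j}\phi_l$ would produce the intensity
\begin{align}
I(k;\phi)=\frac{|g(k)|^2}{L}\Big|\sum_{j=1}^Le^{i(kx_j+\chi_j)}\Big|^2.
\end{align}

\section{Results: Energies and momentum correlation maps of all orders}
\label{s3}

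{\bf Result 1 (energy).} {\it For all $\theta$, all $L\ge2$, and all $\nu\ge3$,
\begin{align}
\big|E_0+J\nu\,\lambda_L(\theta)\big|\le CL\sqrt\nu,
\label{ener}
\end{align}
where $C$ depends only on $J$ and $U$. For $\theta=2\pi p/q$, $\lambda_L(\theta)$ is the largest eigenvalue of the clock chain (\ref{clock}) at $\alpha=0$.}

For two wells $\lambda_2=2$, in agreement with the $\theta$-independent spectra of Refs.~\cite{yann19,bonk23}. For three wells, $\lambda_3(\theta)$ is the outer edge of the Hofstadter butterfly. At $\theta=\pi$, the chain (\ref{clock}) is the critical Ising chain. Writing $X_j=i\gamma_j\gamma_{j+1}$ in terms of $L$ Majorana operators gives
\begin{align}
\lambda_L(\pi)=4\sum_{l=1}^{\lfloor L/2\rfloor}\cos\frac{\pi l}{L+1},
\end{align}
so that $\lambda_L(\pi)/L\to4/\pi\approx1.273$ for long chains.

At $\theta=2\pi/3$ one obtains the critical three-state Potts chain. Its largest eigenvalue per clock site tends to $4/3+2\sqrt3/\pi$ in the present normalization \cite{alca87}, so $\lambda_L(2\pi/3)/L\to2/3+\sqrt3/\pi\approx1.218$. At large filling, the energy is therefore {\it not\/} monotonic between bosons and pseudofermions: it is higher at $2\pi/3$ than at either $0$ or $\pi$. The same happens for three wells, where $\lambda_3=4$, $1+\sqrt3$, and $2\sqrt2$ at $\theta=0$, $2\pi/3$, and $\pi$.

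For an arbitrary pure or mixed state, define
\begin{align}
\eta=\big(\langle H\rangle-E_0+\sqrt N\big)/N.
\end{align}

{\bf Result 2 (phase locking and low-lying levels).} {\it Let $\theta=2\pi p/q$. Every state obeys
\begin{align}
\sum_{j=1}^M\big\langle|1-\sigma S_j^q|^2\big\rangle\le C\eta.
\label{lock}
\end{align}
Moreover, for large $N$, at least $q^{\lfloor(L-1)/2\rfloor}$ levels of $H$, counted with multiplicity, lie within $CN^{-1/2}$ of $E_0$.}

In a ground state, and in any state with excitation energy $o(N)$, the phases thus concentrate on the grid
\begin{align}
\phi_j\in\phi_*+\frac{2\pi}{q}\mathbb{Z},\qquad \phi_*=\frac{\pi(q-1)}{q}.
\label{grid}
\end{align}

{\bf Result 3 (correlation maps).} {\it In the canonical ensemble, for every order $r$ and uniformly in the momenta,
\begin{align}
\lim_{N\to\infty}{\cal G}^{(r)}=\int d\mu(\phi)\prod_{i=1}^rI(k_i;\phi),
\label{maps}
\end{align}
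where $\mu$ is the following probability distribution.

(a) If $\theta=2\pi p/q$, $T\sqrt N\to\infty$, and $T/N\to0$, then $\mu$ is uniform on the $q^{L-1}$ points of the grid (\ref{grid}). This includes every fixed $T>0$.

(b) If $\theta=2\pi p/q$ and $J\nu/T\to\kappa\in(0,\infty)$, then
\begin{align}
d\mu\propto\Tr\exp\big[\kappa\,h(\phi_1-\phi_*,\dots,\phi_M-\phi_*)\big]\,d^M\phi.
\label{law}
\end{align}

(c) If $\theta/2\pi$ is irrational, $T\to\infty$, and $T=O(N)$, then $\mu$ is uniform on $[0,2\pi)^M$.}

In the rest of this section ${\cal G}^{(r)}$ denotes the limiting map, and ${\cal G}^{(r)}_{\rm ind}$ denotes the map for uniform phases. The latter is the pattern of $L$ independent condensates \cite{hadz04}. Five consequences follow.

(1) In all three regimes, only allowed $m$ contribute to the maps. A coincidence of order $r$ involves $|m_j|\le r$, and hence
\begin{align}
{\cal G}^{(r)}={\cal G}^{(r)}_{\rm ind}\qquad\mbox{for }r<q.
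\end{align}
In particular, ${\cal G}^{(1)}=|g(k)|^2$ whenever $q\ge2$. No displaced one-body peak of the mean-field type remains in this limit.

(2) At $r=q$, a nonzero allowed $m$ changes every occupation by a multiple of $q$. All $q$ atoms must then be moved from one well to one other well, which gives
\begin{align}
\frac{{\cal G}^{(q)}-{\cal G}^{(q)}_{\rm ind}}{\prod_i|g(k_i)|^2}
=\frac1{L^q}\sum_{j\ne l}{\cal V}_{jl}\,e^{i(k_1+\dots+k_q)(x_l-x_j)},
\end{align}
where ${\cal V}_{jl}=\int e^{iq(\chi_l-\chi_j)}d\mu$. In regime (a), ${\cal V}_{jl}=\sigma^{l-j}$, so every pair of wells has full $q$-particle coherence. By Eq.~(\ref{lock}), the same value of ${\cal V}_{jl}$ is reached in the ground state.

(3) For equally spaced wells, $x_j=2dj$, put $F(z)=\sin^2(Lz)/(L^2\sin^2z)$. In regime (a) with $q\ge2$, the second-order map is
\begin{align}
\begin{split}
\frac{{\cal G}^{(2)}(k_1,k_2)}{|g(k_1)g(k_2)|^2}&=1-\frac1L+F[d(k_1-k_2)]\\
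&\quad+\delta_{q,2}\Big\{F\Big[d(k_1+k_2)+\frac\pi2\Big]-\frac1L\Big\}.
\end{split}
\end{align}
For $L=q=2$, the right side equals $\cos^2[d(k_1-k_2)]+\sin^2[d(k_1+k_2)]$. These are the two families of fringes found for two pseudofermions in Ref.~\cite{yann19}. For $q\ge3$ the second-order map retains no information about $\theta$, and one must measure at order $q$.

(4) For three wells, Eq.~(\ref{law}) is proportional to $\sum_{i=1}^q e^{\kappa\varepsilon_i(\alpha)}$, where the $\varepsilon_i$ are the Hofstadter bands and $\alpha_j=\phi_j-\phi_*$. The two interferometric phases thus play the role of the magnetic Bloch momentum. At $\theta=\pi$, the density is proportional to $\cosh\big(2\kappa\sqrt{\sin^2\phi_1+\sin^2\phi_2}\big)$.

(5) The resonance in regime (b) has a nonzero width at finite $N$. If the angle is $2\pi p/q+\vartheta$ with $\vartheta=o(N^{-1/2})$, Eq.~(\ref{law}) still holds for the displaced phases $\phi_j-\vartheta\nu$.

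\section{Summary}
\label{s4}

The paper has extended the TOF interferometry of interacting anyons from two wells to any number of wells and to all orders of correlation, for large particle number. The unitary map onto bosons, which solves the dimer, is replaced by a reduction to a magnetic lattice operator and, at rational angles, to a clock chain. This reduction yields the ground-state energy, a multiplet of nearly degenerate levels, and explicit thermal correlation maps whose first anyonic signature appears at order $q$.

The results are asymptotic, and they concern fillings beyond those of the present two-atom experiments. The convergence in Results 2 and 3 is not claimed to be uniform in $L$ or $q$. At strictly zero temperature and rational $\theta/2\pi$, we have located the support of the phase distribution and fixed its $q$-particle coherences, but we have not determined the weights of the individual grid points.

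\appendix

\section{Ground-state energy}
\label{aA}

A geometric mean lies between its two arguments, so $\nu|w_j-1|\le1+|\delta_j|+|\delta_{j+1}|$ on physical kets. Put $d_j=\langle\delta_j^2\rangle^{1/2}$. For any physical state, the Cauchy-Schwarz inequality gives
\begin{align}
K|\langle t-h\rangle|\le2J\sum_{j=1}^M(1+d_j+d_{j+1}).
\label{th}
\end{align}
Using $4Jd_j\le Ud_j^2/4+16J^2/U$, we obtain
\begin{align}
\langle H\rangle+K\lambda\ge K\langle\lambda-h\rangle+\frac U4\langle D\rangle-L\Big(2J+\frac{16J^2}U\Big).
\label{low}
\end{align}
The first two terms on the right are nonnegative. This proves the lower bound on $E_0$ in Eq.~(\ref{ener}).

For the upper bound we use a standard localization argument. Let $R=\lceil\nu^{1/4}\rceil$. For integer $s$, put $\xi(s)=R^{-1/2}\cos(\pi s/2R)$ if $|s|<R$, and $\xi(s)=0$ otherwise. Then $\sum_s\xi(s)^2=1$ and $\sum_s\xi(s)\xi(s+1)=\cos(\pi/2R)$. Given a unit vector $\Phi$ in the enlarged space, define $\Phi_z(y)=\Phi(y)\prod_j\xi(y_j-z_j)$ for $z\in\mathbb{Z}^M$. These vectors satisfy
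\begin{align}
\begin{split}
&\sum_z\|\Phi_z\|^2=1,\\
&\sum_z\braket{\Phi_z|h|\Phi_z}=\cos(\pi/2R)\braket{\Phi|h|\Phi}.
\end{split}
\end{align}
Hence some $\Phi_z$, once normalized, has $\langle h\rangle\ge\cos(\pi/2R)\braket{\Phi|h|\Phi}$.

A product of the $v_j^{\pm1}$ moves this vector to the box centered at $y=0$ without changing $\langle h\rangle$. In that box $|\delta_j|\le2R-1\le\nu$ for $\nu\ge3$, so the translated vector is physical. Let $\braket{\Phi|h|\Phi}$ approach $\lambda$, and use $\lambda\le2L$ together with Eq.~(\ref{th}). The result is
\begin{align}
E_0+K\lambda\le L\Big(\frac{\pi^2K}{4R^2}+2UR^2+8JR\Big)\le CL\sqrt\nu,
\end{align}
which completes the proof of Eq.~(\ref{ener}). Inserting this bound in Eq.~(\ref{low}) shows that every state obeys
\begin{align}
\langle\lambda-h\rangle\le C\eta,\qquad \langle D\rangle\le CN\eta.
\label{apri}
\end{align}

\section{Locking of the phases}
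\label{aB}

Let $\theta=2\pi p/q$, and let $\Lambda(\alpha)$ be the largest eigenvalue of $h(\alpha)$. We show that
\begin{align}
\Lambda(\alpha)\le\Lambda(0)-c\sum_j|1-e^{iq\alpha_j}|^2.
\label{stiff}
\end{align}

Let $\alpha'$ be $\alpha$ with its odd components set to zero. A block (\ref{clock}) of $h(\alpha')$ consists of phase-free shifts and a real diagonal term $V(s)$ with $|V|\le2M$. By the Perron-Frobenius theorem, its largest eigenvalue $\Lambda'\le\Lambda(\alpha')$ has a positive eigenvector $\Omega$:
\begin{align}
\sum_{j\ {\rm odd}}[\Omega(s+e_j)+\Omega(s-e_j)]=[\Lambda'-V(s)]\,\Omega(s).
\label{pf}
\end{align}
Neighboring components of $\Omega$ therefore differ by a factor of at most $4M$. It follows that $\max\Omega/\min\Omega\le C$, uniformly in $\alpha'$.

Write an arbitrary vector of the block as $\psi(s)=\Omega(s)f(s)$. Expanding the square below and using Eq.~(\ref{pf}), one finds
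\begin{align}
\begin{split}
&\Lambda'\|\psi\|^2-\braket{\psi|h(\alpha)|\psi}\\
&=\sum_{j\ {\rm odd}}\sum_s\Omega(s)\Omega(s+e_j)\,|f(s+e_j)-e^{i\alpha_j}f(s)|^2.
\end{split}
\label{gsr}
\end{align}
The unitary $Y=e^{i\alpha_j}X_j$ has $Y^q=e^{iq\alpha_j}$. The factorization $1-Y^q=(1+\dots+Y^{q-1})(1-Y)$ gives
\begin{align}
\|(1-Y)f\|\ge q^{-1}|1-e^{iq\alpha_j}|\,\|f\|.
\end{align}
The right side of Eq.~(\ref{gsr}) is thus at least $c\|\psi\|^2\sum_{j\,{\rm odd}}|1-e^{iq\alpha_j}|^2$, and so
\begin{align}
\Lambda(\alpha)\le\Lambda(\alpha')-c\sum_{j\ {\rm odd}}|1-e^{iq\alpha_j}|^2.
\end{align}
The basis of Sec.~\ref{smat} can equally be built with odd and even interchanged. The same argument then gives $\Lambda(\alpha')\le\Lambda(0)-c\sum_{j\,{\rm even}}|1-e^{iq\alpha_j}|^2$, and Eq.~(\ref{stiff}) follows.

Consequently $\lambda=\Lambda(0)$, which completes Result 1. Equation (\ref{stiff}) also yields the operator inequality $\lambda-h\ge c\sum_j|1-u_j^q|^2$. Together with Eqs.~(\ref{cent}) and (\ref{apri}), this proves Eq.~(\ref{lock}).

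\section{Almost conserved operators and low-lying levels}
\label{aC}

\subsection{The boundary of Fock space}

Let $Q$ and $Q'$ project onto the kets with $\max_j|\delta_j|>\nu/2$ and $\max_j|\delta_j|>\nu/4$, respectively. Suppose that an operator $Y$ changes the occupations by a bounded amount and that $Y=YQ$. For large $N$ one then has $Y=Q'YQ'$. Since $Q'\le16D/\nu^2$, Eq.~(\ref{apri}) gives
\begin{align}
|\langle Y\rangle|\le C\|PYP\|\,\eta/N.
\label{edge}
\end{align}

\subsection{Double commutators}

Let $W$ be a fixed linear combination of mutually commuting monomials in the $v_j$. Put $\widehat W=PWP$ and $\Gamma_W=[\widehat W^\dagger,[H,\widehat W]]$. We claim that, in every state,
\begin{align}
\langle\Gamma_W\rangle=U\sum_{l=1}^L\big\langle|[n_l,W]|^2\big\rangle+O(\eta).
\label{dc}
\end{align}

On the range of $1-Q$, the projectors $P$ may be omitted for large $N$. Suppose that two of the monomials, $V$ and $V'$, shift $n$ by $\Delta$ and $\Delta'$. For any function $f$ of the occupations,
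\begin{align}
\begin{split}
[V'^\dagger,[f,V]]=V'^\dagger V\big[&f(n+\Delta)-f(n)\\
&-f(n+\Delta-\Delta')+f(n-\Delta')\big].
\end{split}
\label{diff}
\end{align}
For $f=D$ the bracket equals $2\Delta\cdot\Delta'$. Summing over monomials, the interaction contributes exactly $U\sum_l|[n_l,W]|^2$.

Each tunneling term is $Ku_j^{\pm1}$ times $w_j$ or a translate of $w_j$. The factor $u_j^{\pm1}$ commutes with $V$ and $V'$, so Eq.~(\ref{diff}) applies to the remaining factor. On the range of $1-Q$, the second differences of $w_j$ are $O(\nu^{-2})$. The tunneling therefore contributes $O(1/N)$ in norm there, and $1/N\le\eta$.

On the whole Fock space, $\|Kt\|=O(N)$ and $\|[D,\widehat W]\|=O(N)$, so $\|\Gamma_W\|=O(N)$. Applying Eq.~(\ref{edge}) to $Y=(\Gamma_W-U\sum_l|[n_l,W]|^2)Q$ bounds the remaining contribution by $C\eta$. This proves Eq.~(\ref{dc}).

For $W=v_j$ and any $\theta$, it follows that
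\begin{align}
\langle\Gamma_{v_j}\rangle=2U+O(\eta).
\label{dc1}
\end{align}
At $\theta=2\pi p/q$ the constant term can be removed. For $s\in\{0,\dots,q-1\}^M$, define
\begin{align}
\begin{split}
&W_s=f_{s_1}(v_1)\cdots f_{s_M}(v_M),\\
&f_a(z)=z^a\Big[1+\frac aq(1-z^q)\Big].
\end{split}
\end{align}
The monomials in $W_s$ differ only by powers of the $v_j^q$, so they commute. Furthermore,
\begin{align}
\begin{split}
&[n_l,f_a(v_j)]=(\delta_{l,j}-\delta_{l,j+1})\,v_jf_a'(v_j),\\
&zf_a'(z)=a(1+a/q)\,z^a(1-z^q).
\end{split}
\end{align}
Every term of $[n_l,W_s]$ thus contains a factor $1-v_j^q$, which commutes with the other factors. Equations (\ref{lock}) and (\ref{dc}) now give
\begin{align}
\langle\Gamma_{W_s}\rangle\le C\eta.
\label{dc2}
\end{align}

\subsection{Counting the low-lying levels}

Let $\psi$ be a ground state, so that $\eta=N^{-1/2}$, and put $\psi_s=\widehat W_s\psi$. In this state
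\begin{align}
\langle\Gamma_W\rangle=\langle\widehat W^\dagger(H-E_0)\widehat W\rangle+\langle\widehat W(H-E_0)\widehat W^\dagger\rangle.
\end{align}
Both terms are nonnegative, so $\braket{\psi_s|H-E_0|\psi_s}\le CN^{-1/2}$. Equation (\ref{lock}) and $\langle Q\rangle\to0$ also give $\|\psi_s-v_1^{s_1}\cdots v_M^{s_M}\psi\|\to0$.

Every sequence $N\to\infty$ has a subsequence along which the expectation values of all monomials in the $v_j^{\pm1}$ converge. The limit is a positive functional that vanishes on each $|1-v_j^q|^2$. Because the $v_j^q$ are central, they equal $1$ in the Gelfand-Naimark-Segal representation of this functional. The dimension of that representation is therefore the rank of the limiting Gram matrix of the $\psi_s$.

In this representation, take a joint eigenvector of the even $v_j$. By Eq.~(\ref{alg}), applying powers of the odd $v_j$ produces all $q^{\lfloor M/2\rfloor}$ sets of joint eigenvalues. The rank is hence at least $q^{\lfloor M/2\rfloor}$.

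It follows that, for all large $N$, at least that many eigenvalues of the Gram matrix exceed some $c>0$. On the corresponding span of the $\psi_s$, the Cauchy-Schwarz inequality bounds the Rayleigh quotient of $H-E_0$ by $CN^{-1/2}$. The min-max principle completes the proof of Result 2.

\section{Momentum correlation maps}
\label{aD}

\subsection{Reduction to the phase distribution}

A monomial $b_{j_1}^\dagger\cdots b_{j_r}^\dagger b_{l_r}\cdots b_{l_1}$ maps a physical ket $\ket n$ to $A(n)S^m\ket n$. Here $m\cdot\phi=\sum_i(\chi_{l_i}-\chi_{j_i})$, and $A(n)$ is a product of $2r$ square roots of occupations shifted by at most $r$, with negative values replaced by zero. Hence $|A(n)/\nu^r-1|\le C(1+\sqrt D)/N$. Summing over the monomials in ${\cal G}^{(r)}$ gives, uniformly in the momenta,
\begin{align}
{\cal G}^{(r)}=\int d\mu_N\prod_{i=1}^rI(k_i;\phi)+O\Big(\frac{1+\langle D\rangle^{1/2}}N\Big).
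\label{red}
\end{align}
In the canonical ensemble, the free energy is at most $E_0$ and the entropy is at most $L\ln(N+1)$. Therefore
\begin{align}
\eta\le N^{-1/2}+TL\ln(N+1)/N.
\label{eta}
\end{align}
By Eq.~(\ref{apri}), the error in Eq.~(\ref{red}) vanishes whenever $T=O(N)$. It remains to find the limits of the $\langle S^m\rangle$.

\subsection{Regime (b)}

Put $\gamma=\beta U/2$, which is of order $1/N$, and $Z_0=\Tr e^{-\gamma D}$, with the trace taken over the Fock space. The term of order $\ell$ in the Dyson expansion of $\Tr(S^me^{-\beta H})$ is
\begin{align}
(\beta K)^\ell\int ds\,\Tr\big(S^me^{-s_0\gamma D}\,t\,e^{-s_1\gamma D}\cdots t\,e^{-s_\ell\gamma D}\big).
\end{align}
The integral runs over $s_i\ge0$ with $\sum_is_i=1$. H\"older's inequality bounds this term by $Z_0(\beta K\|t\|)^\ell/\ell!$, and $\beta K\|t\|$ is bounded. After division by $Z_0$, the limit may therefore be taken term by term.

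Expand each $t$ and evaluate the trace in the kets $\ket n$. Each contribution is a product of three factors:
(i) an element $\braket{n|S^m{\cal W}|n}$, where ${\cal W}$ is a word of length $\ell$ in the $u_j^{\pm1}$;
(ii) $\ell$ bounded amplitudes $w_j$;
(iii) Gaussian weights at occupations within a bounded distance of $n$.

For $D(n)\le BN$ with $B$ fixed, the product of (ii) and (iii) is $e^{-\gamma D(n)}[1+o(1)]$, uniformly in $n$ and $s$. For all $n$, it is at most $Ce^{-\gamma D(n)/2}$. The region $D>BN$ is thus negligible relative to $Z_0$ as $B\to\infty$. Hence we need only average (i) with the weight $e^{-\gamma D}/Z_0$.

The element (i) vanishes unless ${\cal W}$ undoes the shift $S^m$. In that case it is a constant phase times $\exp(i\theta\sum_jm_jn_j)$. Under the shift $S_j$, this function is multiplied by $\bar\zeta_j$, while the normalized weight changes by $o(1)$ in total variation. The average therefore tends to zero unless $m$ is allowed. For allowed $m$, the element (i) does not depend on $n$.

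Write $\tau(Y)=\braket{n^0|Y|n^0}$. Summing the series gives
\begin{align}
\frac{\Tr(S^me^{-\beta H})}{Z_0}\to
\begin{cases}\tau(S^me^{\kappa h}),&m\in q\mathbb{Z}^M,\\0,&\mbox{otherwise}.\end{cases}
\label{dys}
\end{align}
On functions of the $u_j$, whose diagonal elements are constant, $\tau$ is the normalized matrix trace averaged over the Bloch angles $\alpha$. For allowed $m$, Eq.~(\ref{cent}) shows that $S^m$ acts as the number $\exp[i\sum_jm_j(\alpha_j+\phi_*)]$. The ratios $\tau(S^me^{\kappa h})/\tau(e^{\kappa h})$ are thus the Fourier coefficients of the density (\ref{law}). Its other Fourier coefficients vanish, because it has period $2\pi/q$ in each variable. This proves Result 3(b).

A detuning $\vartheta$ multiplies the leftward tunneling terms by $e^{-i\vartheta\nu}e^{-i\vartheta\delta_j}$. The first factor is removed by displacing each $\phi_j$ by $\vartheta\nu$. The second can be absorbed into $w_j$. If $\vartheta=o(N^{-1/2})$, it tends uniformly to $1$ on $D\le BN$, and the proof above is unchanged. This establishes consequence (5) of Sec.~\ref{s3}.

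\subsection{Regime (a)}

We first show that $T/N\to0$ implies $\eta\to0$. Fix $\kappa$, put $\beta_\kappa=\kappa/K$, and let $Z$ denote the partition function. The mean energy decreases with $\beta$, and eventually $\beta\ge\beta_\kappa$. Hence
\begin{align}
\langle H\rangle_\beta\le\langle H\rangle_{\beta_\kappa}\le\frac2{\beta_\kappa}\ln\frac{Z(\beta_\kappa/2)}{Z(\beta_\kappa)}.
\end{align}
The ratio of the corresponding Gaussian sums $Z_0$ tends to $2^{M/2}$. Equation (\ref{dys}) with $m=0$ then gives
\begin{align}
\limsup_{N\to\infty}\frac{\langle H\rangle_\beta}K\le\frac2\kappa\ln\frac{2^{M/2}\,\tau(e^{\kappa h/2})}{\tau(e^{\kappa h})}.
\end{align}
Since $\Lambda(\alpha)$ is continuous, $\ln\tau(e^{\kappa h})=\kappa\lambda+o(\kappa)$. The right side thus tends to $-\lambda$ as $\kappa\to\infty$, and Result 1 yields $\eta\to0$. Equation (\ref{eta}) and $T\sqrt N\to\infty$ give $\beta\eta\to0$ as well.

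For allowed $m$, Eq.~(\ref{lock}) now implies $\langle S^m\rangle\to\prod_j\sigma^{m_j/q}$.

For any other $m$, choose $j$ with $\zeta_j\ne1$. Bogoliubov's inequality \cite{merm66} states that, in a Gibbs state on a finite-dimensional space and for any operator $A$,
\begin{align}
|\langle[\widehat W,A]\rangle|^2\le\frac\beta2\langle AA^\dagger+A^\dagger A\rangle\,\langle\Gamma_W\rangle.
\label{bog}
\end{align}
Take $W=f_1(v_j)$ and $A=Pv_j^\dagger S^mP$, so that $\|A\|\le1$. By Eq.~(\ref{zeta}) and $\zeta_j^q=1$,
\begin{align}
[W,v_j^\dagger S^m]=(1-\bar\zeta_j)\Big[1+\frac{1-v_j^q}q\Big]S^m.
\end{align}
The term containing $1-v_j^q$ has expectation value $O(\sqrt\eta)$ by Eq.~(\ref{lock}). Restoring the projectors $P$ costs $O(\eta/N)$ by Eq.~(\ref{edge}). Equations (\ref{dc2}) and (\ref{bog}) therefore give
\begin{align}
|1-\zeta_j|\,|\langle S^m\rangle|\le C\big(\sqrt{\beta\eta}+\sqrt\eta\big)\to0.
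\end{align}
The limits just found are the Fourier coefficients of the uniform distribution on the grid (\ref{grid}). This proves Result 3(a).

\subsection{Regime (c)}

For irrational $\theta/2\pi$, every $m\ne0$ has some $\zeta_j\ne1$. Take $W=v_j$ and the same $A$, for which $[v_j,v_j^\dagger S^m]=(1-\bar\zeta_j)S^m$. Equations (\ref{edge}), (\ref{dc1}), and (\ref{bog}) give
\begin{align}
|1-\zeta_j|\,|\langle S^m\rangle|\le\sqrt{\beta(2U+C\eta)}+C\eta/N.
\end{align}
By Eq.~(\ref{eta}), the right side vanishes when $T\to\infty$ with $T=O(N)$. This proves Result 3(c).

\end{document}
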